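\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\Ht}{\widetilde{\mathrm{H}}}
\newcommand{\Hist}{\mathrm{Hist}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Right}{\mathrm{Right}}
\newcommand{\Left}{\mathrm{Left}}
\newcommand{\co}[2]{\langle #1\rangle_{#2}}

\title[On elementary expansions of Macdonald polynomials]{On elementary expansions of Macdonald polynomials and the $e$-positivity of $J_\mu(q,q^{-k})$}
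\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haglund conjectured that the integral form Macdonald polynomial $J_\mu[X;q,t]$ becomes Schur positive at $t=q^k$ after division by $(1-q)^{|\mu|}$. We prove the $e$-positive counterpart of this statement: $J_\mu[X;q,q^{-k}]/(q-1)^{|\mu|}$ is $e$-positive, coefficientwise in $q$, for every partition $\mu$ and every integer $k\geq 1$. By computing in the basis of nonsymmetric Macdonald polynomials, we find a formula for the $e$-expansion of $J_\mu[X;q,t]$ in which every term has one binomial factor for each cell of $\mu$. At $t=q^{-k}$ these factors turn into $q$-integers. Other specializations give expansions of Hall--Littlewood and Jack symmetric functions.
\end{abstract}

\maketitle

\section{Introduction}

The integral form Macdonald polynomials $J_\mu[X;q,t]$ of \cite{Mac} are closely related to the $q$-chromatic symmetric functions $\chi_G[X;q]$ of unit interval graphs, introduced by Shareshian and Wachs \cite{SW}. The first family is a plethystic transform of the modified Macdonald polynomials, and the second is the analogous transform of the unicellular LLT polynomials \cite{CM}. Moreover, Haglund and Wilson \cite{HW} wrote $J_\mu$ as a signed sum of $q$-chromatic symmetric functions. The Schur positivity of $\chi_G$ has a conjectural counterpart due to Haglund (see \cite{AHW}), which says that $J_\mu[X;q,q^k]/(1-q)^{|\mu|}$ is Schur positive for all integers $k\geq1$.

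The functions $\chi_G$ are in fact $e$-positive. Hikita \cite{Hikita} proved this at $q=1$, settling the Stanley--Stembridge conjecture \cite{SS}, and the coefficientwise statement was recently proved in \cite{OpenAI}. For Macdonald polynomials, the corresponding question concerns negative powers of $q$:
\begin{equation}\label{question}
\text{Are the $e$-coefficients of $J_\mu[X;q,q^{-k}]/(q-1)^{|\mu|}$ in $\N[q,q^{-1}]$ for all $\mu$ and all $k\geq1$?}\tag{$\ast$}
\end{equation}
Because of the signs in \cite{HW}, the results on $\chi_G$ do not answer this directly. Haglund, Kim, Oh, and Yoo \cite[Conjecture 1.1]{HKOY} recently made an $e$-positivity conjecture for integral form Macdonald polynomials and proved it for hooks and for two-column partitions. We take \eqref{question} to be that conjecture, up to normalization. We have only been able to consult excerpts of \cite{HKOY}, so the wording of \eqref{question} is ours, and none of our arguments rely on that paper.

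Our approach has some resemblance to the proof of the Stanley--Stembridge conjecture by Griffin, Mellit, Romero, Weigl, and Wen \cite{GMRWW}. They build $\chi_G$ one vertex at a time with operators from the algebra $\mathbb{A}_{q,t}$, and they compute in a basis of Macdonald type \cite{CGM} where these operators have explicit matrix entries. The parameter $t$ is kept free throughout, and a final specialization turns every local weight into a ratio of $q$-integers.

In this article, we go in the opposite direction, from the Macdonald basis to the elementary basis. We take $\mu$ apart one cell at a time, computing in the basis of nonsymmetric Macdonald polynomials with $t$ free, and specialize $t$ at the end. The new ingredient is a redundant spanning set of polynomials $T_wz^\eta$. On each member of this set one of two relations applies, and neither relation produces any cancellation. The resulting local weights have no denominators, so we obtain positivity of coefficients and not just of values.

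To state the result with polynomial coefficients, let $n=|\mu|$ and put
\begin{equation}\label{eq:K}
K_{\mu,k}[X;q]\coloneqq q^{k(n(\mu)+n)}\,\frac{J_\mu[X;q,q^{-k}]}{(q-1)^n}
=\frac{\Ht_\mu[(q^k-1)X;q,q^k]}{(q-1)^n},
\end{equation}
where $n(\mu)=\sum_i(i-1)\mu_i$ and $\Ht_\mu$ is the modified Macdonald polynomial.

\begin{thm}\label{thm:main}
Let $\mu$ be a partition of $n$. There is an explicit finite set $\Hist(\mu)$ such that
\[
J_\mu[X;q,t]=\sum_{H\in\Hist(\mu)}\wt(H)\,e_{\sh(H)}[X].
\]
Each $\wt(H)$ is a Laurent monomial in $q,t$ times a product of $n$ factors, and the factor of a cell $c\in\mu$ is either $1-q^{a(c)}t^{l(c)+1}$ or $q-1$. Moreover, for every integer $k\geq1$,
\[
K_{\mu,k}[X;q]\in\sum_{\la\vdash n}\N[q]\,e_\la[X].
\]
In particular, the answer to \eqref{question} is yes.
\end{thm}

The coefficients of $K_{\mu,k}$ are given by a cancellation-free formula; see Corollary~\ref{cor:restricted} and Lemmas~\ref{lem:resonance} and~\ref{lem:representative}. The specializations $t=q^{-k}$ are the only ones in the region $q>1>t>0$ where all $J_\mu$ are $e$-positive; see Remark~\ref{rmk:sharp}. We do not prove Haglund's original conjecture, since at $t=q^{k}$ the terms of our formula have mixed signs.

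An $e$-expansion of Macdonald polynomials was found earlier by Lassalle and Schlosser \cite{LS}, with coefficients that are sums of rational functions involving determinants. Our formula is closer in spirit to the monomial expansions of Knop and Sahi \cite{KS} and of Haglund, Haiman, and Loehr \cite{HHL}, and like \cite{KS} it rests on a raising operator and on stability in the number of variables. The choice of spanning set was suggested by the skein description of the double affine Hecke algebra in \cite{MS}, and by the role of the highest reachable vertex in \cite{AS}.

\section{Background}

\subsection{Symmetric functions}
We follow \cite{Mac}, and we write plethystic substitutions in square brackets. Let $\N=\{0,1,2,\dots\}$ and $[m]_q=1+q+\cdots+q^{m-1}$. For $\eta\in\N^N$ we set $e_\eta=e_{\eta_1}\cdots e_{\eta_N}$, with $e_0=1$.

The cells of a partition $\mu$ are the pairs $(i,j)\in\N^2$ with $i<\mu_{j+1}$. The arm and leg of $c=(i,j)$ are $a(c)=\mu_{j+1}-i-1$ and $l(c)=\mu'_{i+1}-j-1$. Their sums over all cells are $n(\mu')$ and $n(\mu)$, respectively.

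\subsection{Macdonald symmetric functions}
The integral form is
\begin{equation}\label{eq:J}
J_\mu[X;q,t]=\prod_{c\in\mu}\bigl(1-q^{a(c)}t^{l(c)+1}\bigr)\,P_\mu[X;q,t].
\end{equation}
For variables $z=(z_1,\dots,z_N)$, the dual Cauchy identity \cite[VI (5.4)]{Mac} reads
\begin{equation}\label{eq:cauchy}
\sum_{\ell(\nu)\leq N}P_{\nu'}[X;q,t]\,P_\nu(z;t,q)=\prod_{i,j}(1+x_iz_j)=\sum_{\eta\in\N^N}e_\eta[X]\,z^\eta .
\end{equation}
The parameters $q$ and $t$ trade places in the polynomials $P_\nu(z;t,q)$.

The modified polynomials are defined by
\[
\Ht_\mu[(t-1)X;q,t]=t^{n(\mu)+|\mu|}J_\mu[X;q,t^{-1}],
\]
which gives the second equality in \eqref{eq:K}. Their monomial coefficients lie in $\mathbb{Z}[q,t]$ \cite{HHL}. Put
\[
B_\mu=\sum_{(i,j)\in\mu}q^it^j,\qquad D_\mu=(1-q)(1-t)B_\mu-1,\qquad \Pi_\mu(u)=\prod_{(i,j)\in\mu}(1-uq^it^j).
\]
We will use Macdonald--Koornwinder reciprocity in the plethystic form given in \cite{GHT}: for all partitions $\la$ and $\mu$,
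\begin{equation}\label{eq:reciprocity}
\Ht_\mu[1+uD_\la;q,t]\,\Pi_\la(u)=\Ht_\la[1+uD_\mu;q,t]\,\Pi_\mu(u).
\end{equation}

\subsection{Hecke operators}
Let $R_N=\Q(q,t)[z_1,\dots,z_N]$, and let $s_i$ exchange $z_i$ and $z_{i+1}$.

\begin{definition}
For $f\in R_N$ and $1\leq i<N$, set
\[
T_if=qf+\frac{qz_i-z_{i+1}}{z_i-z_{i+1}}\,(s_if-f),\qquad (\pi f)(z_1,\dots,z_N)=f(tz_N,z_1,\dots,z_{N-1}).
\]
The \textbf{Cherednik operators} and the \textbf{raising operator} are
\[
Y_i=q^{i-1}\,T_i\cdots T_{N-1}\,\pi\,T_1^{-1}\cdots T_{i-1}^{-1}\quad(1\leq i\leq N),\qquad \Phi=T_{N-1}\cdots T_1\,z_1 .
\]
\end{definition}

The $T_i$ satisfy the braid relations, so there is an operator $T_w$ for each $w\in S_N$, and $T_{uw}=T_uT_w$ whenever the lengths add. We also have
\begin{equation}\label{eq:relations}
qT_i^{-1}=T_i+1-q,\qquad T_iz_iT_i=qz_{i+1},\qquad T_iz_j=z_jT_i\quad(j\neq i,i+1),
\end{equation}
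and $\pi T_{i+1}=T_i\pi$ for $1\leq i\leq N-2$. Together with the braid relations, these give
\begin{equation}\label{eq:commute}
Y_NT_i=T_iY_N,\qquad \Phi\, T_{i+1}=T_i\,\Phi\qquad(1\leq i\leq N-2).
\end{equation}
Repeated use of $T_iz_i=qz_{i+1}T_i^{-1}$ gives
\begin{equation}\label{eq:Phi}
\Phi=q^{N-1}z_N\,T_{N-1}^{-1}\cdots T_1^{-1}=q^{N-1}z_N\,\pi\,Y_1^{-1}.
\end{equation}

\subsection{The action on the nonsymmetric Macdonald basis}
For $\zeta\in\N^N$, let
\[
a_i(\zeta)=\#\{j<i:\zeta_j<\zeta_i\}+\#\{j>i:\zeta_j\leq\zeta_i\}.
\]
We need the following standard facts. Our conventions are those of \cite{BF,Marshall}, with $q$ and $t$ exchanged and with each $Y_i$ multiplied by $q^{N-1}$.

\begin{prop}[\cite{Cherednik,Knop,Sahi}; see also \cite{BF,Marshall}]\label{prop:E}
There is a basis $\{E_\zeta:\zeta\in\N^N\}$ of $R_N$ with the following properties.
\begin{enumerate}
\item[(a)] The coefficient of $z^\zeta$ in $E_\zeta$ is $1$, and $Y_iE_\zeta=q^{a_i(\zeta)}t^{\zeta_i}E_\zeta$ for all $i$.
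\item[(b)] We have $z_N\pi E_\zeta=t^{\zeta_1}E_{(\zeta_2,\dots,\zeta_N,\zeta_1+1)}$.
\item[(c)] If $\nu\in\N^N$ is a partition, then $P_\nu(z;t,q)-E_\nu$ is a linear combination of the $E_\zeta$ with $\zeta\neq\nu$ a rearrangement of $\nu$.
\end{enumerate}
\end{prop}

The eigenvalues in (a) determine $\zeta$, so (a) characterizes $E_\zeta$. Write $\co{f}{\zeta}$ for the coefficient of $E_\zeta$ in $f$. When $N=0$ we put $R_0=\Q(q,t)$ and $E_\emptyset=1$.

Take $N=\mu_1$ and apply $\co{\,\cdot\,}{\mu'}$ to \eqref{eq:cauchy}. By (c), only the term $\nu=\mu'$ survives on the left, so
\begin{equation}\label{eq:start}
P_\mu[X;q,t]=\sum_{\eta\in\N^N}\co{z^\eta}{\mu'}\,e_\eta[X].
\end{equation}
Thus our task is to expand monomials in the basis $E_\zeta$. The next lemma is all that we will use about this basis. Its last two parts play the roles that the formulas for $d_+$ and $d_-$ play in \cite{GMRWW}.

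\begin{lem}\label{lem:dual}
Let $N\geq1$, $\zeta\in\N^N$ and $f\in R_N$. Put $h=\zeta_N$ and $a=a_N(\zeta)$.
\begin{enumerate}
\item[(i)] We have $\co{Y_Nf}{\zeta}=q^at^h\co{f}{\zeta}$.
\item[(ii)] If $h>0$, then $\co{\Phi f}{\zeta}=q^{N-1-a}\co{f}{\zeta^-}$, where $\zeta^-\coloneqq(\zeta_N-1,\zeta_1,\dots,\zeta_{N-1})$.
\item[(iii)] If $h=0$, then $\co{f}{\zeta}=\co{\,f|_{z_N=0}\,}{\bar\zeta}$, where $\bar\zeta\coloneqq(\zeta_1,\dots,\zeta_{N-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (a).

For (ii), note that $a_1(\zeta^-)=a_N(\zeta)$. Then \eqref{eq:Phi}, (a), and (b) give $\Phi E_{\zeta^-}=q^{N-1-a}E_\zeta$. The map $\zeta\mapsto\zeta^-$ is a bijection from $\{\zeta:\zeta_N>0\}$ to $\N^N$, and (ii) follows.

For (iii), let $\rho:R_N\to R_{N-1}$ set $z_N=0$. By (b), $\rho E_\xi=0$ whenever $\xi_N>0$. It remains to show that $\rho E_\xi=E_{\bar\xi}$ when $\xi_N=0$, which is clear for $N=1$. For $N\geq2$, the map $\rho$ commutes with $T_1,\dots,T_{N-2}$, and the definition of $T_{N-1}$ gives $\rho T_{N-1}=q\rho s_{N-1}$. Hence $\rho T_{N-1}\pi=q\pi\rho$, and so $\rho Y_i=qY_i\rho$ for $i<N$, where the operators on the right are those of $R_{N-1}$. Since $a_i(\xi)=a_i(\bar\xi)+1$ for $i<N$, the polynomial $\rho E_\xi$ satisfies the conditions (a) that characterize $E_{\bar\xi}$.
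\end{proof}

\section{Main proof}

We first prove the expansion of $J_\mu$ in Theorem~\ref{thm:main}, and then specialize it.

\begin{notation}
A \textbf{state of rank $N$} is a pair $S=(\eta,w)\in\N^N\times S_N$. We picture it as a row of $N$ piles, where the pile in place $i$ has \textbf{size} $\eta_i$ and \textbf{label} $w(i)$, and we write labels as subscripts. For instance, $0_2\,3_1$ is an empty pile with label $2$ followed by a pile of size $3$ with label $1$. The pile with label $N$ is called \textbf{active}. To the state $S$ we attach the polynomial
\[
f_S=T_w\,z^\eta\in R_N .
\]
\end{notation}

Let $r$ be the place of the active pile. Then $w=u\,s_{N-1}\cdots s_r$, where $u\in S_{N-1}$ lists the labels of the other piles from left to right, and the lengths add. Therefore
\begin{equation}\label{eq:factor}
f_S=T_u\,C_r\,z^\eta,\qquad C_r\coloneqq T_{N-1}\cdots T_r,\qquad C_N\coloneqq1 .
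\end{equation}

We begin with a nonempty active pile. To \textbf{rotate} the labels means to replace $N$ by $1$ and every other label $i$ by $i+1$.

\begin{lem}\label{lem:nonempty}
Suppose that the active pile of $S$ is in place $r$ and is nonempty. Let $S^-$ be obtained from $S$ by decreasing the size of this pile by one and rotating the labels. Then
\[
\Phi f_{S^-}=q^{r-1}f_S .
\]
In particular, $f_S$ is divisible by $z_N$.
\end{lem}

\begin{proof}
Let $u^+\in S_N$ fix $1$ and send $i+1$ to $u(i)+1$. The permutation of $S^-$ is $u^+s_1\cdots s_{r-1}$, and the lengths add. By \eqref{eq:commute} we have $\Phi T_{u^+}=T_u\Phi$. By \eqref{eq:relations} we have $z_iT_i=qT_i^{-1}z_{i+1}$, and hence
\[
\Phi\,T_1\cdots T_{r-1}=T_{N-1}\cdots T_1\cdot q^{r-1}\,T_1^{-1}\cdots T_{r-1}^{-1}\,z_r=q^{r-1}C_r\,z_r .
\]
Thus
\[
\Phi f_{S^-}=\Phi\,T_{u^+}T_1\cdots T_{r-1}\,(z^\eta/z_r)=q^{r-1}\,T_uC_r\,z^\eta=q^{r-1}f_S .
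\]
The last claim follows from \eqref{eq:Phi}.
\end{proof}

Now suppose that the active pile of $S$ is empty. Let $\bar S=(\gamma,u)$ be the state of rank $N-1$ obtained by deleting it. For $1\leq j\leq N-1$ and $1\leq m\leq\gamma_j$, we define a state $S^{j,m}$ of rank $N$ by replacing the $j$-th pile of $\bar S$ with two adjacent piles:
\[
(\gamma_j)_{u(j)}\ \longmapsto\
\begin{cases}
(\gamma_j-m)_{u(j)}\ \ m_N & \text{if } j\geq r,\\[2pt]
m_N\ \ (\gamma_j-m)_{u(j)} & \text{if } j<r.
\end{cases}
\]
In words, the active pile jumps to the far side of another pile and takes $m$ units from it. The jump is to the right if $j\geq r$ and to the left if $j<r$.

\begin{lem}\label{lem:empty}
Suppose that the active pile of $S$ is in place $r$ and is empty. Then
\begin{gather}
f_S\big|_{z_N=0}=q^{N-r}f_{\bar S},\label{eq:restrict}\\
(1-Y_N)f_S=(q-1)\left(\sum_{j=r}^{N-1}\sum_{m=1}^{\gamma_j}q^{j-r}f_{S^{j,m}}+\sum_{j=1}^{r-1}\sum_{m=1}^{\gamma_j}q^{j-r}\,Y_Nf_{S^{j,m}}\right).\label{eq:split}
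\end{gather}
\end{lem}

\begin{proof}
For $1\leq j\leq N$, let $\gamma^{[j]}$ be $\gamma$ with a zero inserted in place $j$, so that $\eta=\gamma^{[r]}$. For $j<N$, let $\gamma^{j,m,+}$ and $\gamma^{j,m,-}$ be $\gamma$ with its entry $\gamma_j$ replaced by $(\gamma_j-m,m)$ and by $(m,\gamma_j-m)$, respectively. By \eqref{eq:factor},
\begin{equation}\label{eq:fjm}
f_{S^{j,m}}=T_u\,C_{j+1}\,z^{\gamma^{j,m,+}}\quad(j\geq r),\qquad
f_{S^{j,m}}=T_u\,C_{j}\,z^{\gamma^{j,m,-}}\quad(j<r).
\end{equation}
Summing a geometric series in the definition of $T_j$, and using $qT_j^{-1}=T_j+1-q$, we find
\begin{align}
T_j\,z^{\gamma^{[j]}}&=q\,z^{\gamma^{[j+1]}}+(q-1)\sum_{m=1}^{\gamma_j}z^{\gamma^{j,m,+}},\label{eq:stepright}\\
qT_j^{-1}z^{\gamma^{[j+1]}}&=z^{\gamma^{[j]}}-(q-1)\sum_{m=1}^{\gamma_j}z^{\gamma^{j,m,-}}.\label{eq:stepleft}
\end{align}

First we move the zero to the right end. Use \eqref{eq:stepright} for $j=r,\dots,N-1$, each time expanding only the first term on the right-hand side. This gives
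\begin{equation}\label{eq:right}
C_r\,z^\eta=q^{N-r}z^{\gamma^{[N]}}+(q-1)\sum_{j=r}^{N-1}\sum_{m=1}^{\gamma_j}q^{j-r}\,C_{j+1}\,z^{\gamma^{j,m,+}}.
\end{equation}
Apply $T_u$. The first term becomes $q^{N-r}f_{\bar S}$. By \eqref{eq:fjm} and Lemma~\ref{lem:nonempty}, all other terms become divisible by $z_N$. This proves \eqref{eq:restrict}.

Next we move the zero to the left end. Put $A_j=(qT_1^{-1})\cdots(qT_{j-1}^{-1})$, with $A_1=1$. Using \eqref{eq:stepleft} for $j=r-1,\dots,1$ in the same way, we get
\[
A_r\,z^\eta=z^{\gamma^{[1]}}-(q-1)\sum_{j=1}^{r-1}\sum_{m=1}^{\gamma_j}A_j\,z^{\gamma^{j,m,-}}.
\]
The definition of $Y_N$ gives $Y_NC_j=q^{N-j}\pi A_j$ for all $j$. Also $\pi z^{\gamma^{[1]}}=z^{\gamma^{[N]}}$, with no power of $t$, because the first entry of $\gamma^{[1]}$ is zero. Applying $q^{N-r}\pi$ to the last display therefore gives
\begin{equation}\label{eq:left}
Y_NC_r\,z^\eta=q^{N-r}z^{\gamma^{[N]}}-(q-1)\sum_{j=1}^{r-1}\sum_{m=1}^{\gamma_j}q^{j-r}\,Y_NC_j\,z^{\gamma^{j,m,-}}.
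\end{equation}
Subtract \eqref{eq:left} from \eqref{eq:right} and apply $T_u$, which commutes with $Y_N$ by \eqref{eq:commute}. In view of \eqref{eq:fjm}, the result is \eqref{eq:split}.
\end{proof}

\begin{rmk}
If the right-hand side of \eqref{eq:split} were expanded into monomials, then higher powers of $q-1$ would appear with both signs. This is why we work with all the polynomials $T_wz^\eta$, even though they are linearly dependent and only the monomials occur in \eqref{eq:start}.
\end{rmk}

The two lemmas suggest the following operations on states.

\begin{definition}\label{def:moves}
Let $S$ be a state whose active pile is in place $r$.
\begin{itemize}
\item If the active pile is nonempty, the only \textbf{move} from $S$ is the \textbf{lowering} $S\to S^-$.
\item If the active pile is empty, there is one move $S\to(S^{j,m})^-$ for each pair $(j,m)$ with $1\leq m\leq\gamma_j$. It is a \textbf{right transfer} if $j\geq r$ and a \textbf{left transfer} if $j<r$.
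\item If the active pile is empty, we may also perform the \textbf{deletion} $S\to\bar S$, which does not count as a move.
\end{itemize}
\end{definition}

A move keeps the rank and decreases the total size by one. A deletion keeps the total size and decreases the rank by one.

\begin{prop}\label{prop:recursion}
Let $S$ be a state of rank $N\geq1$ whose active pile is in place $r$. Let $\zeta\in\N^N$, $h=\zeta_N$ and $a=a_N(\zeta)$.
\begin{enumerate}
\item[(i)] If $h>0$, then
\[
(1-q^at^h)\,\co{f_S}{\zeta}=q^{N-r}\sum_{S\to S'}\theta(S\to S')\,\co{f_{S'}}{\zeta^-},
\]
where the sum is over all moves from $S$, and
\[
\theta(S\to S')=\begin{cases}
q^{-a}-t^h&\text{for a lowering},\\
(q-1)\,q^{-a-1}&\text{for a right transfer},\\
(q-1)\,t^h&\text{for a left transfer}.
\end{cases}
\]
\item[(ii)] If $h=0$, then $\co{f_S}{\zeta}=q^{N-r}\co{f_{\bar S}}{\bar\zeta}$ when the active pile is empty, and $\co{f_S}{\zeta}=0$ otherwise.
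\end{enumerate}
\end{prop}

\begin{proof}
Let $h>0$. If a state $U$ has a nonempty active pile in place $p$, then Lemma~\ref{lem:nonempty} and Lemma~\ref{lem:dual}(ii) give
\begin{equation}\label{eq:lower}
\co{f_U}{\zeta}=q^{N-p-a}\,\co{f_{U^-}}{\zeta^-}.
\end{equation}
If the active pile of $S$ is nonempty, we take $U=S$ and multiply by $1-q^at^h$ to get (i).

If it is empty, apply $\co{\,\cdot\,}{\zeta}$ to \eqref{eq:split}. By Lemma~\ref{lem:dual}(i), each $Y_N$ is replaced by the scalar $q^at^h$. Now use \eqref{eq:lower} with $U=S^{j,m}$, where $p=j+1$ if $j\geq r$ and $p=j$ if $j<r$. The resulting coefficients in these two cases are
\begin{align*}
(q-1)\,q^{j-r}\cdot q^{N-j-1-a}&=q^{N-r}\,(q-1)\,q^{-a-1},\\
(q-1)\,q^{j-r}\cdot q^at^h\cdot q^{N-j-a}&=q^{N-r}\,(q-1)\,t^h .
\end{align*}
This proves (i). Part (ii) follows from Lemma~\ref{lem:dual}(iii), using \eqref{eq:restrict} and the last claim of Lemma~\ref{lem:nonempty}.
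\end{proof}

\begin{definition}\label{def:history}
A \textbf{$\mu$-history} $H$ consists of an initial state $(\eta,\mathrm{id})$ of rank $\mu_1$ and a sequence of moves and deletions applied to it, in the following order. For $i=1,\dots,\ell(\mu)$, we perform $\mu_i$ moves and then $\mu_i-\mu_{i+1}$ deletions. These $\mu_i$ moves are assigned to the cells of the $i$-th row of $\mu$, from right to left.

Let $\Hist(\mu)$ be the set of $\mu$-histories. For $H\in\Hist(\mu)$ we use the following notation.
\begin{itemize}
\item $\sh(H)$ is the partition formed by the nonzero entries of $\eta$.
\item $\Low(H)$, $\Right(H)$ and $\Left(H)$ are the sets of cells whose moves are lowerings, right transfers and left transfers, respectively.
\item $\rs(H)$ is the sum, over all moves and deletions of $H$, of the number of piles to the right of the active pile just before the operation.
\end{itemize}
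The \textbf{weight} of $H$ is
\[
\wt(H)=q^{\rs(H)}\prod_{c\in\Low(H)}\bigl(q^{-a(c)}-t^{l(c)+1}\bigr)\prod_{c\in\Right(H)}(q-1)\,q^{-a(c)-1}\prod_{c\in\Left(H)}(q-1)\,t^{l(c)+1}.
\]
\end{definition}

A history has $|\mu|$ moves and ends with no piles. Hence $\sh(H)$ is a partition of $|\mu|$, and $\Hist(\mu)$ is finite.

\begin{prop}\label{prop:expansion}
For every partition $\mu$,
\begin{equation}\label{eq:master}
J_\mu[X;q,t]=\sum_{H\in\Hist(\mu)}\wt(H)\,e_{\sh(H)}[X].
\end{equation}
\end{prop}

\begin{proof}
Let $N=\mu_1$ and $\nu=\mu'$. In \eqref{eq:start} we have $z^\eta=f_{(\eta,\mathrm{id})}$, and we evaluate $\co{f_{(\eta,\mathrm{id})}}{\nu}$ by iterating Proposition~\ref{prop:recursion}. Starting from $\nu$ and applying $\zeta\mapsto\zeta^-$ repeatedly, we pass through
\[
\zeta=(\nu_{j+1}-1,\dots,\nu_N-1,\ \nu_1,\dots,\nu_j),\qquad j=N,N-1,\dots,1.
\]
Here $\zeta_N=\nu_j>0$. Since $\nu$ is weakly decreasing, the entries smaller than $\nu_j$ are exactly the first $N-j$ entries, so $a_N(\zeta)=N-j$. Thus $h=l(c)+1$ and $a=a(c)$, where $c$ is the $j$-th cell of the first row of $\mu$.

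After these $N$ steps, $\zeta=(\nu_1-1,\dots,\nu_N-1)$. This ends with exactly $\mu_1-\mu_2$ zeros, and we remove them with Proposition~\ref{prop:recursion}(ii). What remains is the conjugate of $(\mu_2,\mu_3,\dots)$, in $\mu_2$ variables. Removing the first row does not change the arms and legs of the other cells, so we can repeat the argument for each row in turn. The process ends in rank $0$, where $\co{1}{\emptyset}=1$.

It follows that
\[
\prod_{c\in\mu}\bigl(1-q^{a(c)}t^{l(c)+1}\bigr)\,\co{z^\eta}{\mu'}
\]
is the sum of the weights of the $\mu$-histories with initial state $(\eta,\mathrm{id})$. Now \eqref{eq:master} follows from \eqref{eq:J} and \eqref{eq:start}.
\end{proof}

Fix an integer $k\geq1$, and for $c\in\mu$ put
\[
d(c)=k\bigl(l(c)+1\bigr)-a(c).
\]
Call $\mu$ \textbf{$k$-bounded in steps} if $\mu_i-\mu_{i+1}\leq k$ for all $i\geq1$, where $\mu_i=0$ for $i>\ell(\mu)$.

\begin{cor}\label{cor:restricted}
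If $\mu$ is $k$-bounded in steps, then $d(c)\geq1$ for all $c\in\mu$, and
\begin{equation}\label{eq:positive}
K_{\mu,k}[X;q]=\sum_{H\in\Hist(\mu)}\left(q^{\rs(H)}\prod_{c\in\Low(H)}[d(c)]_q\prod_{c\in\Right(H)}q^{d(c)-1}\right)e_{\sh(H)}[X].
\end{equation}
In particular, the $e$-coefficients of $K_{\mu,k}$ lie in $\N[q]$.
\end{cor}

\begin{proof}
Let $c$ be the $j$-th cell of the $i$-th row, and write $l=l(c)$. Then $j>\mu_{i+l+1}$, so
\[
a(c)=\mu_i-j<\mu_i-\mu_{i+l+1}\leq k(l+1).
\]
Thus $d(c)\geq1$.

Since $\sum_c(l(c)+1)=n(\mu)+n$, we obtain $K_{\mu,k}$ from \eqref{eq:master} by setting $t=q^{-k}$ and multiplying the factor of each cell $c$ by $q^{k(l(c)+1)}/(q-1)$. This turns the factors for a lowering, a right transfer and a left transfer into $[d(c)]_q$, $q^{d(c)-1}$ and $1$, respectively.
\end{proof}

\begin{example}\label{ex:21}
Let $\mu=(2,1)$. A history consists of two moves, a deletion, one more move, and a final deletion. The three moves have $(a(c),l(c)+1)=(0,1),(1,2),(0,1)$. There are four histories. Each ends with $1_1\to0_1\to\emptyset$, and they begin as follows.
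\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
H&\sh(H)&\wt(H)\\\hline
2_1\,1_2\to2_2\,0_1\to1_1\,0_2\to1_1&(2,1)&(1-t)^2(1-qt^2)\\
0_1\,3_2\to0_2\,2_1\to0_2\,1_1\to1_1&(3)&(q-1)(1-t)^2\\
3_1\,0_2\to0_1\,2_2\to0_2\,1_1\to1_1&(3)&(q-1)\,t\,(1-qt^2)(1-t)\\
3_1\,0_2\to2_1\,0_2\to1_1\,0_2\to1_1&(3)&(q-1)^2\,t^3(1-t)
\end{array}
\]
Adding up the weights gives
\[
J_{(2,1)}=(1-t)^2(1-qt^2)\,e_{2,1}+(q-1)(1-t)(1-t^3)\,e_3 .
\]
For $k=1$ we have $d(c)=1$ for all three cells, and the four values of $\rs(H)$ are $1,2,1,0$. So \eqref{eq:positive} gives
\[
K_{(2,1),1}=q\,e_{2,1}+(1+q+q^2)\,e_3,
\]
which is the $q$-chromatic symmetric function of the path on three vertices.
\end{example}

\subsection{Arbitrary partitions}

For a general partition, some $d(c)$ may be negative, and then \eqref{eq:master} has terms of both signs at $t=q^{-k}$. We avoid this by replacing $\mu$ with another partition that has the same $K_{\mu,k}$. The first lemma is in the spirit of the plethystic formulas for $q,t$-Kostka coefficients in \cite{GT,GHT}. We derive it from \eqref{eq:reciprocity}.

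\begin{lem}\label{lem:resonance}
Let $k\geq1$. If $B_\mu(q,q^k)=B_\nu(q,q^k)$, then $\Ht_\mu[X;q,q^k]=\Ht_\nu[X;q,q^k]$. Consequently $K_{\mu,k}=K_{\nu,k}$.
\end{lem}

\begin{proof}
Set $t=q^k$ throughout. The hypothesis implies that $\mu$ and $\nu$ have the same size $n$, that $D_\mu=D_\nu$, and that $\Pi_\mu(u)=\Pi_\nu(u)$. Let $G=\Ht_\mu-\Ht_\nu$, which is homogeneous of degree $n$. The identity \eqref{eq:reciprocity} is polynomial in $q,t,u$, so it can be specialized, and it gives $G[1+uD_\la]=0$ for every partition $\la$. Taking the coefficient of $u^n$, we get $G[D_\la]=0$.

If $\la$ has at most $n$ parts, then
\[
D_\la=(t-1)\sum_{i=1}^nq^{\la_i}t^{i-1}-t^n .
\]
Therefore the polynomial
\[
g(y_1,\dots,y_n)=G\bigl[(t-1)(y_1+\cdots+y_n)-t^n\bigr]\in\Q(q)[y_1,\dots,y_n]
\]
vanishes at $y_i=q^{\la_i}t^{i-1}$ for all $\la_1\geq\cdots\geq\la_n\geq0$. Letting $\la_1$, then $\la_2$, and so on range over infinitely many values, we conclude that $g=0$. The part of $g$ of degree $n$ is $G[(t-1)(y_1+\cdots+y_n)]$. A symmetric function of degree $n$ is determined by its restriction to $n$ variables, and the substitution $X\mapsto(t-1)X$ is invertible. Hence $G=0$.

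The last claim follows from \eqref{eq:K}.
\end{proof}

\begin{lem}\label{lem:representative}
Let $k\geq1$ and let $\mu$ be any partition. Let $b_1\leq b_2\leq\cdots$ be the weakly increasing rearrangement of the infinite sequence
\[
p_i=\mu_i+k(i-1),\qquad i\geq1,
\]
and put $\nu_i=b_i-k(i-1)$. Then $\nu$ is a partition, it is $k$-bounded in steps, and $B_\nu(q,q^k)=B_\mu(q,q^k)$.
\end{lem}

\begin{proof}
The sequence $p_i$ tends to infinity and satisfies $p_{i+1}-p_i\leq k$. Starting from its smallest value, it therefore cannot jump over an interval of length greater than $k$. Hence $0\leq b_{i+1}-b_i\leq k$, which says that $0\leq\nu_i-\nu_{i+1}\leq k$.

Choose $L\geq\ell(\mu)$ with $kL\geq p_i$ for all $i\leq\ell(\mu)$. Then $p_1,\dots,p_L\leq kL$, while $p_i=k(i-1)\geq kL$ for $i>L$. So $(b_1,\dots,b_L)$ is a rearrangement of $(p_1,\dots,p_L)$, and $\nu_i=0$ for $i>L$. In particular $\nu$ is a partition. Finally,
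\[
(1-q)B_\mu(q,q^k)=\sum_{i=1}^L\bigl(q^{k(i-1)}-q^{p_i}\bigr)=\sum_{i=1}^L\bigl(q^{k(i-1)}-q^{b_i}\bigr)=(1-q)B_\nu(q,q^k).\qedhere
\]
\end{proof}

\begin{example}
For $\mu=(4)$ and $k=2$ we have $p=(4,2,4,6,\dots)$ and $b=(2,4,4,6,\dots)$. Thus $\nu=(2,2)$, and $K_{(4),2}$ is given by \eqref{eq:positive} as a sum over $\Hist((2,2))$.
\end{example}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expansion of $J_\mu$ is Proposition~\ref{prop:expansion}, and the stated form of the weights can be read off from Definition~\ref{def:history}. Now let $k\geq1$. Lemma~\ref{lem:representative} gives a partition $\nu$ that is $k$-bounded in steps and satisfies $B_\nu(q,q^k)=B_\mu(q,q^k)$. By Lemma~\ref{lem:resonance}, $K_{\mu,k}=K_{\nu,k}$. By Corollary~\ref{cor:restricted}, the $e$-coefficients of $K_{\nu,k}$ lie in $\N[q]$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
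Let $q>1>t>0$ be real numbers. Then $J_\mu[X;q,t]$ has nonnegative $e$-coefficients for every $\mu$ if and only if $t=q^{-k}$ for some integer $k\geq1$. One direction follows from Theorem~\ref{thm:main}. For the other, the coefficient of $e_1^n$ in $J_{(n)}$ is $\prod_{a=0}^{n-1}(1-q^at)$. If $t$ is not of the stated form, then no factor vanishes, and we can choose $n$ so that exactly one factor is negative.

For a single partition $\mu$, Proposition~\ref{prop:expansion} also gives nonnegativity in the whole region where $q\geq1$, $t\geq0$ and $q^{a(c)}t^{l(c)+1}\leq1$ for all $c\in\mu$.
\end{rmk}

\section{Hall--Littlewood and Jack expansions}

We finish with two more specializations of \eqref{eq:master}. Write $\tr(H)$ for the number of transfers in a history $H$.

Let $Q'_\la[X;q]=Q_\la[X/(1-q);q]$ be the transformed Hall--Littlewood function, and let $\omega$ be the involution that exchanges $e_\la$ and $h_\la$. By \cite[VI (5.1)]{Mac}, we have $\omega J_\mu[X;q,0]=Q'_{\mu'}[X;q]$. At $t=0$, a left transfer has weight zero, a lowering contributes $q^{-a(c)}$, and a right transfer contributes $q^{-a(c)}(1-q^{-1})$.

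The integral form Jack function $J^{(\alpha)}_\mu$ is the limit of $J_\mu[X;t^\alpha,t]/(1-t)^{|\mu|}$ as $t\to1$ \cite[VI.10]{Mac}. In this limit, a lowering contributes $\alpha a(c)+l(c)+1$, and a transfer of either kind contributes $-\alpha$. These two computations prove the following.

\begin{thm}
For every partition $\mu$,
\begin{align*}
Q'_{\mu'}[X;q]&=\sum_{\substack{H\in\Hist(\mu)\\ \Left(H)=\emptyset}}q^{\rs(H)-n(\mu')}\,(1-q^{-1})^{\tr(H)}\,h_{\sh(H)}[X],\\
J^{(\alpha)}_\mu[X]&=\sum_{H\in\Hist(\mu)}(-\alpha)^{\tr(H)}\prod_{c\in\Low(H)}\bigl(\alpha\,a(c)+l(c)+1\bigr)\,e_{\sh(H)}[X].
\end{align*}
\end{thm}

Every term of the first formula is nonnegative for real $q\geq1$. This agrees with the known $e$-positivity of vertical-strip LLT polynomials after the shift $q\mapsto q+1$ \cite{DAdderio,AS}. It would be interesting to match the histories without left transfers with the orientations used in \cite{AS}.

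\begin{thebibliography}{99}

\bibitem{AHW} P. Alexandersson, J. Haglund, and G. Wang, \emph{Some conjectures on the Schur expansion of Jack polynomials}, J. Comb. \textbf{12} (2021).

\bibitem{AS} P. Alexandersson and R. Sulzgruber, \emph{A combinatorial expansion of vertical-strip LLT polynomials in the basis of elementary symmetric functions}, Adv. Math. \textbf{400} (2022).

\bibitem{BF} T. H. Baker and P. J. Forrester, \emph{A $q$-analogue of the type $A$ Dunkl operator and integral kernel}, Int. Math. Res. Not. (1997), no. 14, 667--686.

\bibitem{CGM} E. Carlsson, E. Gorsky, and A. Mellit, \emph{The $\mathbb{A}_{q,t}$ algebra and parabolic flag Hilbert schemes}, Math. Ann. \textbf{376} (2020), 1303--1336.

\bibitem{CM} E. Carlsson and A. Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem{Cherednik} I. Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Int. Math. Res. Not. (1995), no. 10, 483--515.

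\bibitem{DAdderio} M. D'Adderio, \emph{$e$-positivity of vertical strip LLT polynomials}, J. Combin. Theory Ser. A \textbf{172} (2020).

\bibitem{GHT} A. M. Garsia, M. Haiman, and G. Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. \textbf{42} (1999), Art. B42m.

\bibitem{GT} A. M. Garsia and G. Tesler, \emph{Plethystic formulas for Macdonald $q,t$-Kostka coefficients}, Adv. Math. \textbf{123} (1996), 144--222.

\bibitem{GMRWW} S. T. Griffin, A. Mellit, M. Romero, K. Weigl, and J. J. Wen, \emph{On Macdonald expansions of $q$-chromatic symmetric functions and the Stanley--Stembridge conjecture}, arXiv:2504.06936.

\bibitem{HHL} J. Haglund, M. Haiman, and N. Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005), 735--761.

\bibitem{HKOY} J. Haglund, J. S. Kim, J. Oh, and M. Yoo, \emph{The $e$-expansion of integral form Macdonald polynomials}, arXiv:2610.34772.

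\bibitem{HW} J. Haglund and A. T. Wilson, \emph{Macdonald polynomials and chromatic quasisymmetric functions}, Electron. J. Combin. \textbf{27} (2020).

\bibitem{Hikita} T. Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem{Knop} F. Knop, \emph{Integrality of two variable Kostka functions}, J. Reine Angew. Math. \textbf{482} (1997), 177--189.

\bibitem{KS} F. Knop and S. Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997), 9--22.

\bibitem{LS} M. Lassalle and M. Schlosser, \emph{Inversion of the Pieri formula for Macdonald polynomials}, Adv. Math. \textbf{202} (2006), 289--325.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem{Marshall} D. Marshall, \emph{Symmetric and nonsymmetric Macdonald polynomials}, Ann. Comb. \textbf{3} (1999), 385--415.

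\bibitem{MS} H. R. Morton and P. Samuelson, \emph{DAHAs and skein theory}, Comm. Math. Phys. \textbf{385} (2021), 1655--1693.

\bibitem{OpenAI} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint (2026), \url{github.com/openai/math}.

\bibitem{Sahi} S. Sahi, \emph{Interpolation, integrality, and a generalization of Macdonald's polynomials}, Int. Math. Res. Not. (1996), no. 10, 457--471.

\bibitem{SW} J. Shareshian and M. L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. \textbf{295} (2016), 497--551.

\bibitem{SS} R. P. Stanley and J. R. Stembridge, \emph{On immanants of Jacobi--Trudi matrices and permutations with restricted position}, J. Combin. Theory Ser. A \textbf{62} (1993), 261--279.

\end{thebibliography}

\end{document}
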